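# A short proof of the Calta–Schmidt theorem on special pseudo-Anosov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calta and Schmidt proved that a translation surface has a special affine pseudo-Anosov map if its Veech group is commensurable to a triangle group $\Delta(m,n,\infty)$, with $m,n$ even, whose trace field equals its invariant trace field. We deduce this from the length of one side of the triangle and one $2\times2$ trace identity. We also prove directly that these maps have vanishing Sah–Arnoux–Fathi invariant.

## 1. Introduction

We regard Fuchsian groups as subgroups of $\mathrm{SL}_2(\mathbb R)$ containing $-I$. The *trace field* and *invariant trace field* of such a group $G$ are
$$K(G)=\mathbb Q(\operatorname{tr}g : g\in G),\qquad k(G)=\mathbb Q(\operatorname{tr}(g^2):g\in G)=\mathbb Q((\operatorname{tr}g)^2:g\in G).$$

The *Veech group* $\Gamma$ of a translation surface consists of the matrices $\pm Df$, where $f$ is an orientation-preserving affine automorphism. The map $f$ is *pseudo-Anosov* if $Df$ is hyperbolic. It is *special* if, in addition, the eigenvalues of $Df$ lie in $K(\Gamma)$.

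Let $\Delta=\Delta(m,n,\infty)$ be the orientation-preserving triangle group of a hyperbolic triangle with angles $\pi/m,\ \pi/n,\ 0$. Put
$$u=\cos\frac\pi m,\qquad v=\cos\frac\pi n,\qquad \rho=\frac{(1+u)(1+v)}{(1-u)(1-v)}>1.$$

**Theorem** (Calta–Schmidt [CSc, Theorem 1]). *Suppose that $m$ and $n$ are even and $K(\Delta)=k(\Delta)$. Then every translation surface whose Veech group is commensurable to $\Delta$ has a special affine pseudo-Anosov map. Its dilatation can be taken to be a power of $\rho$.*

Commensurability is allowed up to conjugation. Such surfaces exist by work of Bouw–Möller [BM] and Hooper [H].

### Previous work

The only proof I know of in the literature is the original one. It has four stages.

1. It computes the powers of the elliptic generators $B,C$ and finds the fixed points of $B^{m/2}C^{n/2}$.
2. It passes to a finite-index subgroup of $\Delta$ and conjugates into a "standard form" in which $0,1,\infty$ are cusps. The trace field is controlled by the commensurability invariance of $k$.
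3. It applies the theorems of Calta and Smillie [CSm]: in standard form, the slopes with vanishing Sah–Arnoux–Fathi (SAF) invariant form a field, and this field is the trace field.
4. It returns to the original surface using the $\mathrm{SL}_2(\mathbb R)$-equivariance of the SAF invariant.

Later, Do and Schmidt [DS] showed that an orientable pseudo-Anosov map has vanishing SAF invariant exactly when the minimal polynomial of its dilatation is not reciprocal. Their proof also rests on [CSm]. Further examples appear in [DS], in Strenner [S] and in Winsor [W].

### What is new

The theorem and the element $B^{m/2}C^{n/2}$ are due to Calta and Schmidt. So is a formula for the eigenvalue of this element, which they record after proving the theorem [CSc, Proposition 8].

What is new is the proof. The eigenvalue is $e^d$, where $d$ is the length of the compact side of the triangle. Because the opposite vertex is ideal, $e^{2d}$ is a rational function of the traces of the generators. This observation removes the need for formulas for matrix powers, fixed points, the standard form, the Calta–Smillie theorems and the SAF invariant.

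We do not quote the commensurability invariance of $k$ [MR, §3.3] either. The inclusion we need is proved in a few lines by the classical device of taking the trace of a product of two parabolics (compare [NT]).

Section 2 is the entire proof. Section 3, which the theorem does not need, recovers the two other formulations in [CSc]: the vanishing of the SAF invariant, and the version with a numerical hypothesis on $m,n$.

## 2. Proof of the theorem

In the upper half-plane, take the triangle
$$\{z:\ -u\le \operatorname{Re}z\le v,\ \ |z|\ge1\}.$$
Its vertices are $p=-e^{-i\pi/m}$, $q=e^{i\pi/n}$ and $\infty$, with angles $\pi/m$, $\pi/n$ and $0$. Conjugation changes neither traces nor eigenvalues, so we may assume that the Veech group $\Gamma$ meets $\Delta$ in a subgroup of finite index in $\Delta$. Then every element of $\Delta$ has a positive power in $\Gamma$.

**Step 1. $\Delta$ contains a hyperbolic element whose square has eigenvalues $\rho^{\pm1}\in K(\Delta)$.**

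The rotations $B,C\in\Delta$ about $p,q$ through $2\pi/m,\ 2\pi/n$ have traces $\pm2u,\ \pm2v$. Hence $\rho\in K(\Delta)$.

On the unit circle the hyperbolic length element is $dx/(1-x^2)$, where $x=\operatorname{Re}z$. So the distance from $p$ to $q$ is
$$d=\int_{-u}^{v}\frac{dx}{1-x^2}=\tfrac12\log\rho .$$
Since $m,n$ are even, $\Delta$ contains the half-turns $B^{m/2}$ and $C^{n/2}$ about $p$ and $q$. Their product $H$ is a translation through distance $2d$. (Move $p,q$ to $ie^d,i$. The half-turns become $z\mapsto-e^{2d}/z$ and $z\mapsto-1/z$, with product $z\mapsto e^{2d}z$.) Thus $H^2$ has eigenvalues $e^{\pm2d}=\rho^{\pm1}$.

**Step 2. $k(\Delta)\subseteq K(\Gamma)$.**

Since $\infty$ is a cusp of $\Delta$, the group $\Gamma\cap\Delta$ contains a matrix $P=\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ with $w\neq0$. For $g\in\Delta$, write $c(g)$ for its lower-left entry, and choose $r\ge1$ with $gP^rg^{-1}\in\Gamma$. Multiplying out gives
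$$\operatorname{tr}(P\cdot gP^rg^{-1})=2-r\,w^2c(g)^2 .$$
Hence $w^2c(g)^2\in K(\Gamma)$ for every $g\in\Delta$. Now $c(g^2)=c(g)\operatorname{tr}g$, so if $c(g)\ne0$ then
$$(\operatorname{tr}g)^2=\frac{w^2c(g^2)^2}{w^2c(g)^2}\in K(\Gamma).$$
If $c(g)=0$, then $g$ fixes the cusp $\infty$, so $(\operatorname{tr}g)^2=4$.

**Conclusion.** Choose $N\ge1$ with $H^N\in\Gamma$. One of $\pm H^N$ is the derivative of an affine map. The square $f$ of that map has derivative $H^{2N}$, whose eigenvalues are
$$\rho^{\pm N}\in K(\Delta)=k(\Delta)\subseteq K(\Gamma).$$
So $f$ is a special pseudo-Anosov map. $\blacksquare$

## 3. The other formulations

Compose the reflection in the unit circle with the reflections in the two vertical sides. This gives the generators of $\Delta$ in the form used in [CSc]:
$$B=\begin{pmatrix}2u&1\\-1&0\end{pmatrix},\qquad C=\begin{pmatrix}-2v&1\\-1&0\end{pmatrix}.$$
Every $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ raises $e^{i\pi/(mn)}$ to some power $j$ prime to $2mn$. Therefore
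$$\sigma(u)=\cos\frac{j\pi}m\in[-u,u],\qquad \sigma(v)=\cos\frac{j\pi}n\in[-v,v].\tag{1}$$

### 3.1. Vanishing of the SAF invariant

The first return of a linear flow to a full transversal, parametrized by a fixed transverse length measure, is an interval exchange. If its intervals have lengths $l_i$ and are translated by $t_i$, the *SAF invariant* of the flow is
$$s=\sum_i l_i\wedge t_i\in\mathbb R\wedge_{\mathbb Q}\mathbb R .$$
We use only that this is well defined, meaning that $s$ does not depend on the full transversal (Arnoux [A]).

**Proposition 1.** *For the map $f$ of Section 2, the flows in both eigendirections of $Df$ have vanishing SAF invariant.*

*Proof.* We first show that $\mu=\rho^N$ is not Galois conjugate to $1/\mu$. Suppose that $\sigma(\mu)=1/\mu$. The function $\varphi(x)=(1+x)/(1-x)$ is positive and strictly increasing on $(-1,1)$, and
$$\sigma(\mu)=\big(\varphi(\sigma u)\,\varphi(\sigma v)\big)^N,\qquad 1/\mu=\big(\varphi(-u)\,\varphi(-v)\big)^N .$$
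By (1), equality forces $\sigma(u)=-u$ and $\sigma(v)=-v$. With $J=\operatorname{diag}(1,-1)$, this says that $\sigma(B)=-JBJ^{-1}$ and $\sigma(C)=-JCJ^{-1}$. So $\sigma(\operatorname{tr}g)=\pm\operatorname{tr}g$ for all $g\in\Delta$. Hence $\sigma$ fixes $k(\Delta)=K(\Delta)$ pointwise. In particular it fixes $\mu>1$, a contradiction.

Now consider the flow in either eigendirection. The map $f$ sends oriented flow lines to oriented flow lines and multiplies transverse lengths by $\nu$, where $\nu$ is $\mu$ or $1/\mu$. Computing $s$ on a full transversal and on its image under $f$ gives
$$s=\sum_i l_i\wedge t_i=\sum_i \nu l_i\wedge\nu t_i .\tag{2}$$

Let $V\subset\mathbb R$ be the $\mathbb Q(\nu)$-span of the $l_i$ and $t_i$. It is finite-dimensional over $\mathbb Q$. Let $L\colon V\to V$ be multiplication by $\nu$, viewed as a $\mathbb Q$-linear map. By (2), $\Lambda^2L$ fixes $s\in\Lambda^2_{\mathbb Q}V$.

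The eigenvalues of $L$ are conjugates of $\nu$, so each eigenvalue of $\Lambda^2L$ is a product of two conjugates of $\nu$. No such product equals $1$, because $\nu$ is not conjugate to $1/\nu$. Hence $s=0$. $\blacksquare$

The last three paragraphs prove one direction of the Do–Schmidt criterion [DS, Theorem 1] directly, without [CSm].

### 3.2. The numerical hypothesis

Let $m,n$ be even and put $\gamma=\gcd(m,n)$. The pair is called *unobstructed* if $\gamma\ne2$ and $m/\gamma,\ n/\gamma$ are not both odd. Calta and Schmidt restate their theorem for unobstructed pairs, with the conclusion that some power of $B^{m/2}C^{n/2}$ is the derivative of a special pseudo-Anosov map [CSc, Theorem 7].

That statement follows from Section 2 and the next fact, which is due to Hooper [H]. We include a proof for completeness.

**Proposition 2.** *If $m,n$ is an unobstructed pair of even integers, then $K(\Delta)=k(\Delta)$.*

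*Proof.* The matrices above show that $K(\Delta)=\mathbb Q(u,v)$. The traces of $B$, $C$ and $BC$ are $2u$, $-2v$ and $-4uv-2$. Squaring them shows that $u^2,v^2,uv\in k(\Delta)$.

Suppose that the two fields differ. Then some $\sigma$ fixes $k(\Delta)$ pointwise but does not fix the pair $(u,v)$. Since it fixes $u^2$, $v^2$ and $uv$, it sends $(u,v)$ to $(-u,-v)$. By (1),
$$j\equiv m\pm1\pmod{2m},\qquad j\equiv n\pm1\pmod{2n},$$
with independent signs. So $m-n\equiv 0$ or $\pm2\pmod{2\gamma}$. In the first case the coprime integers $m/\gamma$ and $n/\gamma$ have the same parity, so both are odd. In the second case $\gamma$ divides $2$, so $\gamma=2$. Both cases are excluded by hypothesis. $\blacksquare$

## References

[A] P. Arnoux, *Échanges d'intervalles et flots sur les surfaces*, in Ergodic Theory (Les Plans-sur-Bex, 1980), Monogr. Enseign. Math. 29 (1981), 5–38; and Thèse de 3e cycle, Université de Reims, 1981.

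[BM] I. Bouw and M. Möller, *Teichmüller curves, triangle groups, and Lyapunov exponents*, Ann. of Math. 172 (2010), 139–185.

[CSc] K. Calta and T. A. Schmidt, *Infinitely many lattice surfaces with special pseudo-Anosov maps*, J. Mod. Dyn. 7 (2013); arXiv:1210.1293. Numbering follows the arXiv version.

[CSm] K. Calta and J. Smillie, *Algebraically periodic translation surfaces*, J. Mod. Dyn. 2 (2008), 209–248.

[DS] H. T. Do and T. A. Schmidt, *New infinite families of pseudo-Anosov maps with vanishing Sah–Arnoux–Fathi invariant*, arXiv:1603.01665.

[H] W. P. Hooper, *Grid graphs and lattice surfaces*, arXiv:0811.0799.

[MR] C. Maclachlan and A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Graduate Texts in Mathematics 219, Springer, 2003.

[NT] W. D. Neumann and A. Tsvietkova, *Intercusp geodesics and the invariant trace field of hyperbolic 3-manifolds*, Proc. Amer. Math. Soc. 144 (2016), 887–896.

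[S] B. Strenner, *Lifts of pseudo-Anosov homeomorphisms of nonorientable surfaces have vanishing SAF invariant*, arXiv:1604.05614.

[W] K. Winsor, *Hecke triangle groups and special hyperbolic elements*, arXiv:2605.30064.
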